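\documentclass[twocolumn,amsmath,amssymb,aps]{revtex4}

\begin{document}

\title{Absence of a cusp in elastic scans across the mode-coupling transition of glassy systems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The elastic intensity measured at fixed energy resolution is analyzed with the $\beta$-relaxation equation of Mode Coupling Theory. The levelling off of this intensity in vitreous GeO$_2$ has been taken as evidence of an ergodic to non-ergodic transition in a network-forming system. We prove that the $\beta$ correlator of the ideal theory is a strictly concave function of temperature, at all times and for every exponent parameter $1/2\le\lambda<1$. An elastic scan therefore steepens through the critical temperature $T_c$, and no choice of resolution produces a cusp followed by a plateau. We also obtain a criterion which locates $T_c$ uniquely from two scans. For an arbitrary hopping rate, we prove that above $T_c$ the slope of the scan times the quasi-elastic intensity is bounded below by a constant times the squared cusp amplitude. The break reported in GeO$_2$ has the opposite curvature to the ideal transition.
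\end{abstract}

\maketitle

When a liquid is cooled without crystallizing, its density fluctuations come to decay in two steps. The normalized correlator $\Phi_q(t)$ first approaches a plateau, during the $\beta$ relaxation, and then leaves it, during the structural $\alpha$ relaxation. At the glass transition temperature $T_g$ the second step has become too slow to be observed. The height of the plateau is the non-ergodicity factor $f_q(T)$.

Mode Coupling Theory (MCT) predicts a loss of ergodicity at a temperature $T_c$, marked by the cusp \cite{book}
\begin{equation}
f_q(T)=\left\{\begin{array}{ll}f_q^c+\mathcal A_q\sqrt{T_c-T},&T<T_c,\\ f_q^c,&T>T_c.\end{array}\right.
\label{cusp}
\end{equation}
Above $T_c$ the constant is the weight of the $\alpha$ process. Equation (\ref{cusp}) is a consequence of a more general result. Near a generic transition and near the plateau, to leading order, $\Phi_q(t)=f_q^c+h_qG(t)$ with $h_q>0$, and the $\beta$ correlator $G$ solves \cite{book,gotze90,hopping}
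\begin{equation}
\frac{d}{dt}\int_0^tG(t-s)G(s)\,ds-\lambda G(t)^2=\sigma-\delta t .
\label{beta}
\end{equation}
Here $\sigma=(T_c-T)/T_0$ with a constant $T_0>0$, and $\mathcal A_q^2=h_q^2/[(1-\lambda)T_0]$. The hopping rate $\delta\ge0$ is zero in the ideal theory. The exponent parameter, $1/2\le\lambda<1$, fixes two positive exponents through
\begin{equation}
\frac{\Gamma(1-a)^2}{\Gamma(1-2a)}=\lambda=\frac{\Gamma(1+b)^2}{\Gamma(1+2b)},\qquad a<\tfrac12 .
\label{ab}
\end{equation}
Time is measured in a microscopic unit such that $t^aG\to1$ as $t\to0$. The ideal equation also holds for matrix-valued correlators, which a binary network requires, for several decay channels \cite{jung}, and in generalized MCT \cite{luo}. Critical fluctuations make $\sigma$ a random field and add a gradient term \cite{rizzo,laudicina}.

Experimentally, $f_q(T)$ is often identified with the elastic fraction of the neutron scattering. In this way Caponi \textit{et al.} \cite{caponi} studied v-GeO$_2$ up to 1100~K at a resolution of 9~$\mu$eV. The elastic fraction falls on heating, changes slope near $T_g\simeq800$~K, and then stays almost constant, while the line shows no broadening. Data for v-SiO$_2$ behave similarly. The authors compared these curves with Eq.~(\ref{cusp}) and found support for an ergodicity breaking in strong glasses, although they noted that the break lies well below the expected $T_c$.

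Simulations agree with MCT for network liquids \cite{sciortino}, but they give $T_c\simeq2490$~K for GeO$_2$ \cite{hawlitzky} and $3330$~K for SiO$_2$ \cite{horbach}. These values depend on model potentials, and so they do not settle the meaning of the break. It is known from fragile liquids that elastic intensities depend on resolution and that line shapes give the more reliable test \cite{tolle,wuttke}. On the theoretical side, Eq.~(\ref{beta}) has been studied by numerical solution and by expansions in limiting regimes \cite{gotze90,hopping}. The response of the correlator to a change of temperature is known to grow as $t^a$ at early times and, in the liquid, as $t^b$ at late times \cite{imct,szamel}. To our knowledge, neither the sign of the curvature in temperature throughout the $\beta$ regime nor a lower bound on the slope in the presence of hopping has been established.

The purpose of this work is to obtain both, and so to decide which elastic scans the theory allows. Equation (\ref{beta}) is our starting point, and no further approximation is made. We work in the regime assumed in Ref.~\cite{caponi}, where the instrumental time is much longer than the microscopic one and much shorter than the $\alpha$-relaxation time.

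A spectrometer of resolution $\Delta$ does not measure the plateau height. It measures the time average
\begin{align}
f_q^{el}(T,\Delta)&=f_q^c+h_q\langle G\rangle,\nonumber\\
\langle u\rangle&=\int_0^\infty\Delta\,w(\Delta t)\,u(t)\,dt ,
\label{el}
\end{align}
where $w$ is the cosine transform of the resolution function, normalized to unit integral. We assume that $w$ is bounded, non-negative and decays faster than any power. Gaussian, Lorentzian and Voigt profiles have these properties. Since the classical spectrum is even in frequency, only the even part of an asymmetric profile enters.

We write $D=t\,\partial_t$ and
\[
H=-DG,\qquad\chi=\partial_\sigma G,\qquad\psi=\partial_\sigma^2G .
\]
Our first result is that, for $\delta=0$, all $t>0$ and all real $\sigma$,
\begin{equation}
\chi>0,\qquad\psi<0,
\label{concave}
\end{equation}
and
\begin{equation}
\begin{array}{ll}
0<D\chi/\chi<a&\quad\text{for }T<T_c,\\[2pt]
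\phantom{0<{}}D\chi/\chi=a&\quad\text{for }T=T_c,\\[2pt]
a<D\chi/\chi<b&\quad\text{for }T>T_c.
\end{array}
\label{window}
\end{equation}
The second is that, for every $\delta\ge0$, every $T>T_c$ and every non-increasing $w$,
\begin{equation}
\left|\frac{\partial f_q^{el}}{\partial T}\right|\,\frac{\partial f_q^{el}}{\partial\ln\Delta}\ \ge\ K_\lambda\,\mathcal A_q^2 ,
\label{product}
\end{equation}
where the derivatives are taken at fixed $\delta$ and
\[
K_\lambda=\frac{a(1-\lambda)}{4[1-\lambda(1-a)]}.
\]
The second factor in Eq.~(\ref{product}) is the quasi-elastic intensity gained per logarithmic increase of the resolution width.

The proofs use the symmetric bilinear form
\[
Q(u,v)=\frac{d}{dt}(u*v)-\lambda uv ,
\]
where $*$ is the convolution on $(0,t)$. Equation (\ref{beta}) reads $Q(G,G)=\sigma-\delta t$. The form is covariant under a rescaling of time, so that $DQ(u,v)=Q(Du,v)+Q(u,Dv)$. On powers, $Q(t^x,t^y)=c(x,y)t^{x+y}$ with
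\[
c(x,y)=\frac{\Gamma(1+x)\Gamma(1+y)}{\Gamma(1+x+y)}-\lambda ,
\]
and $c(-a,-a)=c(b,b)=0$. The product formula $c(x,x)+\lambda=\prod_{n\ge1}[1-x^2/(n+x)^2]$ gives $c(a,a)>0$ and $a<b\le1$. Since the digamma function increases, $c(-a,y)$ increases with $y$ and is positive for $y>-a$. For the same reason $|c(x,y)|<1$ when $x,y>0$.

All functions on which $Q$ acts below are smooth for $t>0$, and they remain $O(t^{-a})$ at the origin after any number of applications of $D$. If $v$ and its first $n-1$ derivatives vanish at a time $t$, then
\begin{equation}
(u*v)^{(n)}(t)=\int_0^tu^{(n)}(t-s)\,v(s)\,ds .
\label{deriv}
\end{equation}
To see this, split $v$ with a smooth cutoff. For the part that vanishes near $t$, the derivatives act directly on $u$. For the part supported near $t$ they act on $v$, and $n$ integrations by parts move them to $u$. The boundary terms at distance $\epsilon$ from $t$ are $O(\epsilon^{1-a})$.

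The case $n=1$ gives
\begin{equation}
Q(u,v)(t)=\int_0^tu'(t-s)\,v(s)\,ds\quad\text{if }v(t)=0 .
\label{touch}
\end{equation}
In particular, \textit{if $G'<0$ on $(0,t)$, and $v\ge0$ there with $v\not\equiv0$ and $v(t)=0$, then $Q(G,v)(t)<0$}. We call this the contact rule. It is a version of the extremum principle for fractional derivatives \cite{luchko}.

We first check that $G$ exists and is smooth at all times. At short times it is given by the known series \cite{gotze90,hopping} in the terms $\sigma^m\delta^nt^e$, with $e=-a+2am+(1+2a)n$. For $\delta=0$ this begins
\begin{equation}
G=t^{-a}+A_1\sigma t^a-A_2\sigma^2t^{3a}+\dots,
\label{series}
\end{equation}
with
\[
A_1=\frac1{2c(-a,a)}>0,\qquad A_2=\frac{c(a,a)A_1^2}{2c(-a,3a)}>0 .
\]
Each higher coefficient is a sum of products of lower ones, with factors $|c|<1$, divided by $2c(-a,e)\ge1/A_1$. The series for $t^aG-1$ is thus majorized by the small root of $y=A_1(|\sigma|t^{2a}+\delta t^{1+2a}+y^2)$, and it converges for small $t$.

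Applying $D$ to Eq.~(\ref{beta}) gives
\begin{equation}
Q(G,H)=\delta t/2\ge0 .
\label{QH}
\end{equation}
Since $H>0$ at short times, the contact rule forbids a first zero of $H$. Hence $G$ decreases strictly as long as it exists. It follows that
\begin{align*}
(G*G)'(t)&=G(t/2)^2+2\int_0^{t/2}G(s)G'(t-s)\,ds\\
&\le2G(t/2)G(t)-G(t/2)^2 .
\end{align*}
Together with Eq.~(\ref{beta}) this gives
\begin{equation}
\lambda G(t)^2+\sigma-\delta t\le2G(t/2)G(t)-G(t/2)^2 .
\label{apriori}
\end{equation}
This bounds $|G(t)|$ by a constant times $|G(t/2)|+\sqrt{|\sigma|+\delta t}$, so $G$ cannot diverge at a finite time and grows at most as a power.

Suppose now that $G$ is known on $(0,t_*)$ for parameters in a bounded set, and let $t_1=3t_*/4$. Let $\tilde G$ be $G$ times a smooth cutoff, equal to one up to $t_1$ and to zero near $t_*$ and beyond. For $t<2t_1$ the difference $u=G-\tilde G$ has $u*u=0$, and Eq.~(\ref{beta}) is equivalent to
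\begin{equation}
u=\tfrac12R*(E+2\lambda\tilde Gu+\lambda u^2).
\label{volterra}
\end{equation}
Here $E=\sigma-\delta t-Q(\tilde G,\tilde G)$ is smooth and vanishes for $t\le t_1$, and $R*\tilde G=1$. The kernel $R$ is the locally integrable solution of $R+R*k=R_0$, where $R_0=t^{a-1}/[\Gamma(a)\Gamma(1-a)]$ and $k=(R_0*\tilde G)'=O(t^{2a-1})$.

Equation (\ref{volterra}) is a Volterra equation of the second kind with an integrable kernel and a polynomial nonlinearity. Such an equation has a unique continuous solution, which depends smoothly on parameters and continues as long as it is bounded \cite{gls}. A shift of $t$ acts only on the smooth data $E$ and $\tilde G$, so $u$ is also smooth in $t$. By Eq.~(\ref{apriori}), $G$ extends to $3t_*/2$, and by iteration to all times.

We now set $\delta=0$ and prove Eqs.~(\ref{concave}) and (\ref{window}). At $\sigma=0$ they follow from Eq.~(\ref{series}). In general the solution has the scaling form $G=t^{-a}\Psi(\sigma t^{2a})$, which gives
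\begin{equation}
2a\sigma\chi=(D+a)G,\qquad2a\sigma\psi=(D-a)\chi .
\label{scaling}
\end{equation}
Two differentiations of Eq.~(\ref{beta}) with respect to $\sigma$ give
\begin{equation}
Q(G,\chi)=\tfrac12,\qquad Q(G,-\psi)=Q(\chi,\chi).
\label{lin}
\end{equation}
The first relation and the contact rule show that $\chi>0$. For the second we use the implication
\begin{equation}
0<D\chi<b\chi\ \text{ on }(0,t)\ \Longrightarrow\ Q(\chi,\chi)(t)>0 .
\label{positive}
\end{equation}
Indeed, $\chi_0(s)=\chi(t)(s/t)^b$ then lies below $\chi$ on $(0,t)$, and $Q(\chi_0,\chi_0)=0$. Hence $Q(\chi,\chi)=Q(\chi+\chi_0,\chi-\chi_0)$, which is positive at $t$ by Eq.~(\ref{touch}).

In the glass, $\sigma>0$, both $D\chi$ and $-\psi$ are positive at short times. Suppose that one of them first vanishes at $t$. On $(0,t)$, Eq.~(\ref{scaling}) gives $0<D\chi<a\chi<b\chi$. By Eqs.~(\ref{lin}) and (\ref{positive}), the contact rule excludes $\psi(t)=0$. So $D\chi(t)=0$.

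On $(0,t)$ we also have $(D+a)H=-2a\sigma D\chi<0$. Thus $H$ decreases and lies above $H_0(s)=H(t)(s/t)^{-a}$. Since $Q(H_0,H_0)=0$, Eq.~(\ref{touch}) gives
\[
Q(H,H)(t)=Q(H+H_0,H-H_0)(t)<0 .
\]
Applying $D$ to $Q(G,DG)=0$, we find
\[
2a\sigma\,Q(G,D\chi)=Q(G,D^2G)=-Q(H,H),
\]
which is positive at $t$. This contradicts the contact rule. Therefore $D\chi>0$ and $\psi<0$ at all times, and Eq.~(\ref{scaling}) gives the first line of Eq.~(\ref{window}).

In the liquid, $\sigma<0$, the main difficulty is the bound $D\chi<b\chi$, which becomes an equality at long times. To prove it we compare $G$ with a combination of the two power laws. Define $p(t)$, $r(t)$ and $W(t)$ by
\begin{align*}
(a+b)\,p\,t^{-a}&=(b-D)G,\\
(a+b)\,r\,t^{b}&=-(D+a)G,\\
W&=(D-b)(D+a)G=2a|\sigma|(b\chi-D\chi).
\end{align*}
By Eq.~(\ref{series}), all three are positive at short times. Suppose that one of them first vanishes at $t$. Freeze $p,r\ge0$ at their values at $t$, and put
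\[
G_0(s)=ps^{-a}-rs^b,\qquad g=G-G_0 .
\]
Then $g(t)=g'(t)=0$ and $(D-b)(D+a)g=W$, so that
\[
g(s)=\frac1{a+b}\int_s^t\left[\Big(\frac ys\Big)^a-\Big(\frac sy\Big)^b\right]W(y)\,\frac{dy}y .
\]
Hence $g>0$ and $g'<0$ on $(0,t)$. With $\nu=1+a-b\in(0,1)$, the differential equation for $g$ reads
\[
s^2g''+\nu sg'=W+ab\,g>0 .
\]
It follows that $g''>0$, and then that
\begin{equation}
\varphi(s)\equiv t\,g''(s)+\nu g'(s)>0\qquad(0<s<t).
\label{phi}
\end{equation}
Moreover $G_0''=a(1+a)ps^{-2-a}+b(1-b)rs^{b-2}\ge0$, because $b\le1$. Differentiating this expression and using $2-b>\nu$, we obtain
\begin{equation}
t\,G_0'''(s)+\nu G_0''(s)\le0\qquad(0<s<t).
\label{G0}
\end{equation}

With $F=2G_0+g$, Eq.~(\ref{beta}) at a running time $\tau$ becomes
\begin{equation}
\sigma=-2pr\,c(-a,b)\,\tau^{1-\nu}+Q(F,g)(\tau).
\label{split}
\end{equation}
We differentiate once at $\tau=t$. The term $\lambda Fg$ does not contribute, and Eq.~(\ref{deriv}) with $n=2$ gives
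\[
2pr\,c(-a,b)(1-\nu)t^{-\nu}=\int_0^tF''(t-s)g(s)\,ds>0 .
\]
Neither $p$ nor $r$ can therefore be zero. So $W(t)=0$, and hence $g''(t)=\varphi(t)=0$.

We now apply $(t\,\partial_\tau+\nu)\partial_\tau$ to Eq.~(\ref{split}) at $\tau=t$. This removes the constant, the power law and the term $\lambda Fg$. Equation (\ref{deriv}), with $n=2$ and $n=3$, leaves
\begin{align*}
0={}&2\int_0^t(tG_0'''+\nu G_0'')(t-s)\,g(s)\,ds\\
&+\int_0^t\varphi'(t-s)\,g(s)\,ds .
\end{align*}
The first integral is non-positive by Eq.~(\ref{G0}). After an integration by parts, whose boundary terms are $O(\epsilon^{1-a})$ at both ends, the second equals $\int_0^t\varphi(t-s)g'(s)\,ds$. This is negative by Eq.~(\ref{phi}), and we have a contradiction. Thus $W>0$, that is $D\chi<b\chi$, at all times.

Finally, suppose that $-\psi$, which is positive at short times, first vanishes at $t$. Since $\sigma<0$, Eq.~(\ref{scaling}) gives $D\chi>a\chi>0$ on $(0,t)$. Then Eqs.~(\ref{lin}) and (\ref{positive}) contradict the contact rule. Hence $\psi<0$ and $D\chi>a\chi$ at all times, which completes the proof of Eqs.~(\ref{concave}) and (\ref{window}).

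These inequalities, with Eq.~(\ref{scaling}), show that $\Psi'$ and $\Psi''$ grow at most as powers. We may therefore differentiate under the average in Eq.~(\ref{el}), and we obtain, at every temperature and every resolution,
\begin{equation}
\frac{\partial f_q^{el}}{\partial T}<0,\qquad\frac{\partial^2f_q^{el}}{\partial T^2}<0 .
\label{scan}
\end{equation}
The scan has no singularity at $T_c$, and it falls faster at each temperature than at any lower one. Concavity is preserved when a background linear in $T$ is added. It is also preserved by a Gaussian average over $\sigma$, which is the form taken by the fluctuation theory when its gradient term is dropped \cite{rv}.

A better resolution does not bring the scan close to Eq.~(\ref{cusp}) on both sides of $T_c$. For any $\theta>0$, the second difference of Eq.~(\ref{cusp}) at the temperatures $T_c-\theta$, $T_c$ and $T_c+\theta$ is $\mathcal A_q\sqrt\theta$, whereas that of the scan is negative. At one of these three temperatures, therefore,
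\begin{equation}
|f_q^{el}-f_q|>\tfrac14\,\mathcal A_q\sqrt\theta .
\label{quarter}
\end{equation}
The discrepancy exceeds a quarter of the whole anomaly in the interval, whatever $\Delta$ is and even if $f_q^c$, $\mathcal A_q$ and $T_c$ are refitted. The value $f_q^c$ is crossed at a single temperature, for which the scaling form gives $T-T_c\propto\Delta^{2a}$. To follow the upper branch of Eq.~(\ref{cusp}) one must change the resolution with the temperature.

Equation (\ref{window}) supplies a criterion to replace the cusp. Consider two scans with the same profile $w$ and widths $\Delta$ and $\Delta/N$, with $N>1$. The ratio of their slopes,
\[
\rho(T)=\frac{\partial_Tf_q^{el}(T,\Delta/N)}{\partial_Tf_q^{el}(T,\Delta)}=\frac{\langle\chi(Nt)\rangle}{\langle\chi(t)\rangle},
\]
does not depend on $q$. Integrating Eq.~(\ref{window}) from $t$ to $Nt$ gives
\begin{equation}
\begin{array}{ll}
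1<\rho<N^a&\quad\text{for }T<T_c,\\[2pt]
N^a<\rho<N^b&\quad\text{for }T>T_c.
\end{array}
\label{ratio}
\end{equation}
Thus $T_c$ is the only temperature at which $\rho=N^a$. Once any regular background is removed, this test needs only the exponent $a$. The weaker condition $1<\rho<N$ needs no material parameter at all.

In a strong glass, activated processes cannot be neglected in advance. We therefore allow any $\delta\ge0$ and prove Eq.~(\ref{product}). The contact rule has the following consequence: if $Q(G,v)\ge0$ on $(0,t]$ and $v/H\to0$ at the origin, then $v\ge0$ on $(0,t]$. Otherwise $v/H$ would reach a negative minimum $m$ at a positive time. The function $v-mH\ge0$ would vanish there, although $Q(G,v-mH)\ge0$ by Eq.~(\ref{QH}).

The relation $Q(G,\chi)=1/2$ holds for every $\delta$, and so $\chi\ge0$. For $\sigma<0$ we also have
\[
Q(G,H-aG-2a|\sigma|\chi)=(\tfrac12+a)\,\delta t\ge0 ,
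\]
whence $H-aG\ge2a|\sigma|\chi\ge0$. Introduce the increasing function
\[
M(t)=\int_0^tH\,ds=\int_0^tG\,ds-tG(t).
\]
Integrating $aG\le H$ gives $tG\le(1-a)M/a$. For the linear function $\ell(s)=s$ we then find
\[
Q(G,\ell)=M+(1-\lambda)tG\le\mu M,\quad\mu=\frac{1-\lambda(1-a)}a .
\]
Fix $t$ and take $v=\chi-\ell/[2\mu M(t)]$. Then $Q(G,v)\ge0$ on $(0,t]$, and so $\chi(s)\ge s/[2\mu M(t)]$ for $s\le t$. Denoting by a bar the mean over $(0,t)$, we conclude that
\begin{equation}
\bar\chi(t)\,\bar H(t)\ge\frac1{4\mu}.
\label{means}
\end{equation}

A non-increasing window is a mixture of such means: $\langle u\rangle=\int\bar u\,d\pi$, where $d\pi=-t\,d[\Delta w(\Delta t)]$ is a probability measure. The Cauchy--Schwarz inequality and Eq.~(\ref{means}) give $\langle\chi\rangle\langle H\rangle\ge1/(4\mu)$. The means $\bar H=\bar G-G$ and $\bar\chi\le(\bar H-a\bar G)/(2a|\sigma|)$ grow at most as powers, so Eq.~(\ref{el}) may be differentiated:
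\[
-\frac{\partial f_q^{el}}{\partial T}=\frac{h_q}{T_0}\langle\chi\rangle,\qquad\frac{\partial f_q^{el}}{\partial\ln\Delta}=h_q\langle H\rangle .
\]
This proves Eq.~(\ref{product}), with $K_\lambda=(1-\lambda)/(4\mu)$. A hopping rate that grows with temperature only makes the scan steeper, because $Q(G,-\partial_\delta G)=t/2$ implies $\partial_\delta G\le0$.

The bound has the right order of magnitude. For $\lambda=0.7$, where $a\simeq0.327$, one has $K_\lambda\simeq0.046$. For a Lorentzian resolution, $\delta=0$ and $T\to T_c$, the left side of Eq.~(\ref{product}) tends to
\[
(1-\lambda)\,aA_1\Gamma(1+a)\Gamma(1-a)\,\mathcal A_q^2\simeq0.12\,\mathcal A_q^2 .
\]

We can now return to v-GeO$_2$. The resolution of Ref.~\cite{caponi} corresponds to about 70~ps, which is far longer than the vibrational times, and the $\alpha$ process stays inside the elastic line. If the break were at $T_c$, its neighborhood would therefore be in the regime treated here. On heating through the break, the measured slope goes from a negative value to nearly zero. Equation (\ref{scan}) requires it to become more negative. The levelling off thus cannot come from the ideal $\beta$ correlator, for any $\lambda$ or $T_c$, and the same holds for the similar curve of v-SiO$_2$.

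With hopping, suppose that the scan drops by $\varepsilon$ between $T_c$ and $T_c+\theta$, while $\partial f_q^{el}/\partial\ln\Delta\le\eta$ throughout. Integrating Eq.~(\ref{product}) gives
\begin{equation}
\mathcal A_q\sqrt\theta\le\sqrt{\varepsilon\eta/K_\lambda}.
\label{limit}
\end{equation}
The two observations made above the break, a flat scan and no detectable quasi-elastic signal, are statements that $\varepsilon$ and $\eta$ are small. They therefore set an upper limit on the amplitude of a cusp at that temperature, and cannot be evidence for one. Evaluating this limit requires the experimental uncertainties on both quantities, and we have not reanalyzed the spectra.

Our results determine what a fixed-resolution experiment can show near a generic mode-coupling transition, in network liquids as in simple ones. They hold at the same leading order as Eq.~(\ref{cusp}), and they do not cover higher-order singularities or the gradient term of Refs.~\cite{rizzo,laudicina}. Concavity is proved only without hopping, whereas Eq.~(\ref{product}) holds for any hopping rate. We have not identified the cause of the break near $T_g$. Nor do we exclude a mode-coupling crossover at the much higher temperatures found in simulations. Its signature there would be a steepening scan with a measurable quasi-elastic signal, and Eq.~(\ref{ratio}) would locate $T_c$ wherever hopping is negligible.

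\end{document}
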